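\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}

\title{\textbf{Walks between fibres and linear bounds\\ in Waring's problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof that $G(k)<6.87k$ for all $k$, and that
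$G(k)\le k(2+\log(2k-1))+1+2/k$ for $k\ge8$. These two inequalities
contain every assertion of Davidson's main theorem, including
$G(8)\le38$ and $G(9)\le44$. A random walk through the fibres of
many power maps shows that a prime can be removed from a sufficiently
long Weyl sum at no cost in its large-value estimate. The proof needs
no exponent pairs, tables of moments or computer certificates.
\end{abstract}
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
Waring's problem asks for $G(k)$, the smallest $s$ such that all large
integers are sums of at most $s$ $k$th powers of positive integers.
The methods of Vinogradov, Vaughan and Wooley give bounds of order
$k\log k$, and led to the estimate
\begin{equation}\label{eq:BW}
 G(k)\le\lceil k(\log k+4.20032)\rceil\qquad(k\ge1)
\end{equation}
of Br\"udern and Wooley \cite[Theorem 1.1]{BW}. Chow and Dietmann
\cite{CD} removed the logarithm. Davidson \cite[Theorem 1.1]{D1} then
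proved $G(k)<6.873k$ for all $k$, with limiting coefficient at most
$6.8720586795654902$, together with the bounds marked ``Earlier'' in
Table~\ref{tab:small}. His proof combines arithmetic exponent pairs
with a recursion certified by computer. The limiting coefficient uses
$987$ pairs at $11776$ heights, and a single intermediate power takes
up to $4221$ updates of tabulated moments. We obtain a slightly
stronger statement with numerical work that can be done by hand.

\begin{theorem}\label{thm:main}
The inequality $G(k)<6.87k$ holds for all $k\ge1$. More precisely,
\begin{align}
 G(k)&\le\lfloor\lambda_k\rfloor+1,\qquad
 \lambda_k=k\bigl(2+\log(2k-1)\bigr)+2/k &&(k\ge8),\label{eq:small}\\
 G(k)&\le6.82k+3 &&(k\ge64).\label{eq:large}
\end{align}
In particular $\limsup_{k\to\infty}G(k)/k\le6.82$, and $G(k)$ obeys
the bounds of Table~\ref{tab:small}.
\end{theorem}

\begin{table}[ht]
\centering\small
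\begin{tabular}{rrrr|rrrr}
\toprule
$k$&Earlier&$G(k)\le$&$\lambda_k<$&$k$&Earlier&$G(k)\le$&$\lambda_k<$\\
\midrule
8&38&38&37.9145&15&83&81&80.6428\\
9&44&44&43.7212&16&90&88&87.0688\\
10&51&50&49.6444&17&97&94&93.5583\\
11&57&56&55.6716&18&104&101&100.1074\\
12&64&62&61.7926&19&110&107&106.7128\\
13&70&68&67.9993&20&117&114&113.3713\\
14&77&75&74.2846&&&&\\
\bottomrule
\end{tabular}
\caption{The values of \eqref{eq:small}, compared with
\cite[Theorem 1.1]{D1}.}
\label{tab:small}
\end{table}

In a second paper \cite{D2} Davidson obtains $G(10)\le50$ and the
limiting coefficient $6.216216302$. The latter is better than ours,
and we do not recover it.

The framework is that of Chow and Dietmann. From \cite{CD} we take the
removal of prime factors from the roots, the Gram matrix on a fibre of
$\alpha\mapsto m^k\alpha$, the treatment of coprimality, and the
induction on the length at a fixed height. From \cite{D1} we take the
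unrestricted cofactor, the use of Jensen's inequality to reduce the
cost of a step, and the choice of Wooley's smooth mean value as the
starting point. In this framework, when a normalized Weyl sum of length
$X$ has size $1/V$, shortening it to length $X/m$ costs a factor $V^2$.

The step that appears to be new is Proposition~\ref{prop:free}. It says
that shortening costs nothing once $X$ is somewhat larger than $V^{2k}$.
Roughly, a loss would mean that large values share their fibres with
other large values for many different primes. A walk through these
fibres would then reach more large values than the Gram inequality
allows. Thus Wooley's estimate is needed only at length $V^{2k}$, and
this gives \eqref{eq:small} at once. For \eqref{eq:large} it remains to
pass from length $V^{2k}$ to length $V^{40}$. One exponential sum
estimate suffices for that, and the cost is a telescoping series.

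For $k\ge8$ the only deep inputs are two theorems also used in
\cite{D1}: Wooley's mean value \eqref{eq:wooley} and, for
\eqref{eq:large} alone, Vinogradov's mean value theorem \eqref{eq:vmvt}.
Sections~\ref{sec:roots} and~\ref{sec:conductor} estimate the Gram
entries. Section~\ref{sec:recursion} proves the two recursions,
Section~\ref{sec:price} solves them, and Section~\ref{sec:represent}
applies the circle method.

\paragraph{Use of generative AI.}
The arguments and text of this note were produced by an AI system.
They have not been formally verified.

\section{Random roots and their complete sums}\label{sec:roots}
Fix $k\ge8$ and a positive integer $N$, to be chosen in terms of $k$ in
Section~\ref{sec:represent}. Let $R$ be a large even integer, let
$P=R^N$, and let $\cP$ be the set of primes in $(R/2,R]$, so that
$|\cP|\asymp R/\log R$. Implicit constants may depend on $k$, $N$ and
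$\eps$. The notation $A\lesssim B$ means that $A\ll R^\eps B$ for every
$\eps>0$. We write $\e(t)$ for $\exp(2\pi it)$, and integrals without
limits are over $\T=\R/\Z$.

A \emph{modulus} will mean a product of at most $N$ primes of $\cP$,
with repetition allowed. For $(b,q)=1$ and $1\le j\le k$, the congruence
$x^j\equiv b\pmod q$ has at most $2k^{\omega(q)}$ solutions, where
$\omega(q)$ counts the distinct primes dividing $q$. This number is
$O(q^\eps)$, and it is $O(1)$ if $q$ divides a power of a modulus.

Choose $y\in\{1,\ldots,R/2\}$ and $p_1,p_2,\ldots\in\cP$ uniformly and
independently. For $1\le n\le N$ let $x_n=yp_1\cdots p_{n-1}$, and define
\[
 F_n(\alpha)=\E\,\e(\alpha x_n^k),\qquad
 F_{n,m}(\alpha)=\E\,1_{(x_n,m)=1}\,\e(\alpha x_n^k).
\]
The root $x_n$ is at most $R^n$ and has no prime factor above $R$. It
determines $y$, and determines the $p_i$ up to order. Hence
\begin{equation}\label{eq:mass}
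 \Pr(x_n=x)\lesssim R^{-n}\qquad(x\in\Z).
\end{equation}
Averaging over $m=p_1\cdots p_l$ gives
\begin{equation}\label{eq:factor}
 F_n(\alpha)=\E_m F_{n-l}(m^k\alpha)\qquad(1\le l<n).
\end{equation}

We also need the ordinary sums
\[
 f(\alpha;X)=\frac1X\sum_{1\le x\le X}\e(\alpha x^k),\qquad
 S(q,a)=f(a/q;q),\qquad \Phi(b)=\int_0^1\e(bt^k)\dd t .
\]
For $(a,q)=1$ and $X\ge1$, Theorems 4.1 and 4.2 of \cite{V} and an
integration by parts give
\begin{gather}
 f(a/q+\beta;X)=S(q,a)\Phi(\beta X^k)
   +O\bigl(X^{-1}q^{1/2+\eps}(1+X^k|\beta|)^{1/2}\bigr),\label{eq:approx}\\
 S(q,a)\ll q^{-1/k},\qquad \Phi(b)\ll(1+|b|)^{-1/k}.\label{eq:decay}
\end{gather}

Let $X=R^n$ with $n\le N$, let $m\le X$ be a modulus, and let $\gamma$
be a fraction whose reduced denominator $q$ divides $m^k$. The entries
of our Gram matrices, and their complete versions, are
\[
 K_m(\gamma)=\frac1X\sum_{\substack{1\le x\le X\\(x,m)=1}}\e(\gamma x^k),
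 \qquad
 C_m(\gamma)=\frac1{m^k}\sum_{\substack{x\bmod m^k\\(x,m)=1}}\e(\gamma x^k).
\]

\begin{lemma}\label{lem:complete}
One has $C_m(\gamma)\ll q^{-1/2}$ and
$K_m(\gamma)-C_m(\gamma)\lesssim q^{1/2}/X$.
\end{lemma}
\begin{proof}
The mean $C_m(\gamma)$ factors over the $O(1)$ primes $p\mid m$. A factor
has modulus at most one if $p\nmid q$, and is $O(p^{-1/2})$ by Gauss
sums if $p\Vert q$. If $p^j\Vert q$ with $j\ge2$, it vanishes on
averaging over translations by multiples of $p^{j-1}$, because $p>k$.
For the second bound, remove the condition $(x,m)=1$ from both means by
M\"obius inversion. Then apply \eqref{eq:approx} with $\beta=0$ to each
of the $O(1)$ resulting sums. Their denominators divide $q$.
\end{proof}

\section{Two conductor estimates}\label{sec:conductor}
We retain $X,m,\gamma,q$ from Lemma~\ref{lem:complete}. Suppose that
$B$ has the same prime factors as $m$, and that $q\mid B^{d+1}$ for some
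$d<k$. These primes exceed $k$, so the binomial theorem gives
\begin{equation}\label{eq:taylor}
 \gamma(x+Bt)^k\equiv\sum_{j=0}^d\theta_j(x)t^j\pmod1,\qquad
 \theta_j(x)=\frac{a_jx^{k-j}}{q_j},\qquad q_j=\frac q{(q,B^j)},
\end{equation}
with $(a_j,q_j)=1$. Note that $q_j\ge q/B^j$, that
$q_{j+1}\mid q_j\mid Bq_{j+1}$, and that $q_{d+1}=1$.

\begin{lemma}\label{lem:quadratic}
If $m^k\le X^2$, then $K_m(\gamma)-C_m(\gamma)\lesssim X^{-1/k}$.
\end{lemma}
\begin{proof}
Put $Z=X^{2/k}\ge m$. By Lemma~\ref{lem:complete} we may assume
$q>Z^{k-1}$, and need only show $|K_m(\gamma)|^2\lesssim1/Z$. Take
$d=2$, $B=m^{\lceil k/3\rceil}$ and $H=X/B$. Since $k\ge8$ we have
$2\lceil k/3\rceil\le k-2$, and therefore $H\ge Z$ and $q_2\ge Z$.

Split the sum into reduced classes $x\bmod B$. Each contains at most
$2H$ terms, with a quadratic phase. As $x$ varies, $2\theta_2(x)$ takes
each value $b/q_2$ modulo one $O(B/q_2)$ times. Cauchy's inequality and
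one Weyl differencing give
\[
 |K_m(\gamma)|^2
 \ll\frac1{H^2q_2}\sum_{|h|\le2H}\ \sum_{b\bmod q_2}
       \min\bigl(H,\|hb/q_2\|^{-1}\bigr),
\]
where $\|\cdot\|$ is distance to $\Z$. The term $h=0$ contributes $1/H$.
For $h\ne0$ the inner sum is $\lesssim(h,q_2)H+q_2$, and the average of
$(h,q_2)$ over these $h$ is at most the number of divisors of $q_2$.
The total is $\lesssim1/H+1/q_2\le2/Z$.
\end{proof}

The next proof is Vinogradov's method. The gain from using more than
the top Taylor coefficient is an idea of Heath-Brown \cite{HB}.
Two-coefficient bounds also appear in this setting in \cite{D2}.

\begin{lemma}\label{lem:vinogradov}
Let $d\ge4$ be an integer with $4d^2\le k$. If $m^{k+d}\le X^{d-1/d}$,
then
\[
 K_m(\gamma)-C_m(\gamma)\lesssim X^{-1/(d(d+1))}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:complete} we may assume $q>X^{19/10}$ and discard
$C_m(\gamma)$. Take the least $B$ permitted in \eqref{eq:taylor}, and
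put $H=\lceil X/B\rceil$. Comparing exponents at each prime gives
$B^{d+1}\le m^{k+d}$ and $B^{d+1}\le qm^{d+1}$. Since
$m\le X^{1/(4d)}$, it follows that
\[
 B\le X^{1-1/d},\qquad B^{d+1}\le qX^{1/3}.
\]
There is an index $i$ with $2\le i\le d$, $H^i\ge B$ and $q_i\ge X$.
Indeed, if $B\le X^{2/3}$ take $i=2$, noting that
$q/B^2\ge q^{3/5}X^{-2/15}\ge X$. Otherwise take $i=d-1$, noting that
$q/B^{d-1}\ge B^2X^{-1/3}\ge X$.

Let $x$ run over the integers coprime to $m$ with $|x|\le2X$. We claim
that only $O(1)$ of them have $\theta_j(x)$ in a prescribed arc of
length $H^{-j}$ for every $j$ with $i\le j\le d$. If $x$ is fixed modulo
$q_{j+1}$, the possible values of $\theta_j(x)$ modulo one are spaced
by at least $q_{j+1}/q_j\ge1/B\ge H^{-j}$. The arc therefore leaves
$O(1)$ choices for $x^{k-j}$, and so for $x$, modulo $q_j$. Descending
from $j=d$ to $j=i$ proves the claim, since $q_i\ge X$.

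Put $U(\boldsymbol\beta)=\sum_{t=1}^H\e(\beta_1t+\cdots+\beta_dt^d)$.
Averaging over the shifts $Bt$ gives
\[
 XH|K_m(\gamma)|
 \le\sum_x\biggl|\sum_{\substack{1\le t\le H\\1\le x+Bt\le X}}
       \e\bigl(\gamma(x+Bt)^k\bigr)\biggr|
 \lesssim\sum_x|U(\boldsymbol\beta_x)|,
\]
where $\boldsymbol\beta_x=(b_x,\theta_2(x),\ldots,\theta_d(x))$ for
suitable real $b_x$. In the last step the interval for $t$ was completed
by Fourier inversion, at the cost of a logarithm and a change in the
linear coefficient. With $w=d(d+1)/2$, Vinogradov's mean value theorem
\cite{BDG,W19} states that
\begin{equation}\label{eq:vmvt}
 \int_{\T^d}|U|^{2w}\ll H^{w+\eps}.
\end{equation}
By the claim, a box with sides $H^{-1},\ldots,H^{-d}$ contains
$\boldsymbol\beta_x$ for $O(1)$ values of $x$. The polynomial $U^w$ has
degree $O(H^j)$ in its $j$th variable. The $d$-dimensional large sieve
\cite[Lemma 5.3]{V} thus gives
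$\sum_x|U(\boldsymbol\beta_x)|^{2w}\ll H^w\int_{\T^d}|U|^{2w}
\lesssim H^{2w}$. H\"older's inequality yields
$K_m(\gamma)\lesssim X^{-1/(2w)}$.
\end{proof}

\section{Fibre estimates and the two recursions}\label{sec:recursion}
Fix an integer $v$ with $1\le v\le N$, and let $r=2k+1$. We measure the
part of $F_n$ above the height $R^{-v}$ by
\[
 g_n=\max\bigl(|F_n|-R^{-v},0\bigr),\qquad
 I_n=\max_{1\le j\le n}R^{kj}\int g_j^r .
\]
Here and below $n\le N$ and $X=R^n$. By \eqref{eq:factor} and convexity,
\begin{equation}\label{eq:jensen}
 g_n(\alpha)\le\E_m\,g_{n-l}(m^k\alpha)\qquad(m=p_1\cdots p_l,\ 1\le l<n).
\end{equation}
Let $\cL_n$ be the set of $\alpha\in\T$ such that
$|F_{n,m}(\alpha)|\ge\frac12R^{-v}$ for every modulus $m$. The first
lemma, adapted from \cite{CD,D1}, disposes of the other frequencies.

\begin{lemma}\label{lem:coprime}
For $n\ge2$ one has $I_n\ll I_{n-1}+R^{kn}\int_{\cL_n}g_n^r$.
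\end{lemma}
\begin{proof}
Suppose that $g_n(\alpha)>0$ and $\alpha\notin\cL_n$. Then some modulus
$m$ has $|F_{n,m}(\alpha)|<\frac12|F_n(\alpha)|$. Expand
$1_{(x_n,m)=1}=\prod_{i<n}(1-1_{p_i\mid m})$ to obtain
\[
 |F_n(\alpha)|\le2|F_n(\alpha)-F_{n,m}(\alpha)|
 \ll\max_{1\le t<n}\max_b|\cP|^{-t}|F_{n-t}(b^k\alpha)|,
\]
where $b$ runs over products of $t$ primes of $\cP$. At the maximum we
have $|F_{n-t}(b^k\alpha)|\ge A|F_n(\alpha)|$ with $A\gg|\cP|^t$. Since
$A\ge1$ for large $R$, also $g_{n-t}(b^k\alpha)\ge Ag_n(\alpha)$. There
are at most $|\cP|^t$ values of $b$, and $|\cP|^2\ge R$. Hence
\[
 \int_{\T\setminus\cL_n}g_n^r
 \ll\sum_{1\le t<n}|\cP|^{-2kt}\int g_{n-t}^r\ll R^{-kn}I_{n-1}.
 \qedhere
\]
\end{proof}

Next comes the Hal\'asz--Montgomery inequality \cite{Mont}, in a form
that lets the modulus vary.

\begin{lemma}\label{lem:gram}
Fix $\alpha\in\T$. Let $(\gamma,m)$ be a random pair with finitely many
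values, where $m$ is a modulus and $\alpha+\gamma\in\cL_n$. There is a
function $c=c(\gamma,m)$ with $|c|=1$ such that, for an independent copy
$(\gamma',m',c')$,
\[
 R^{-2v}\lesssim\E\,c\overline{c'}K_{[m,m']}(\gamma-\gamma').
\]
\end{lemma}
\begin{proof}
Choose $c$ to make $cF_{n,m}(\alpha+\gamma)$ positive. By \eqref{eq:mass},
\[
 \tfrac12R^{-v}\le\E\,cF_{n,m}(\alpha+\gamma)
 \lesssim\frac1X\sum_{1\le x\le X}
      \bigl|\E\,c1_{(x,m)=1}\e(\gamma x^k)\bigr|.
\]
Apply Cauchy's inequality in $x$ and expand the square.
\end{proof}

\subsection{A single modulus}
The following is the fibre step of \cite{CD,D1}.

\begin{proposition}\label{prop:paid}
Let $d\ge4$ and $l\ge1$ be integers with $4d^2\le k$,
$n>2d(d+1)v$ and $l(k+d)\le n(d-1/d)$. Then
$I_n\lesssim I_{n-1}+R^{2v}I_{n-l}$.
\end{proposition}
\begin{proof}
Fix a product $m$ of $l$ primes of $\cP$, and suppose that the fibre
$\alpha+m^{-k}\Z/\Z$ contains $J\ge1$ points $\alpha+\gamma$ of $\cL_n$.
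Apply Lemma~\ref{lem:gram} with $\gamma$ uniform on these $J$ values.
The $k$th power map on the units modulo $m^k$ is $O(1)$-to-one, so
\[
 \E\,c\overline{c'}C_m(\gamma-\gamma')
 =\frac1{m^k}\sum_{\substack{x\bmod m^k\\(x,m)=1}}|\E\,c\,\e(\gamma x^k)|^2
 \ll\frac1{m^k}\sum_{z\bmod m^k}|\E\,c\,\e(\gamma z)|^2=\frac1J .
\]
Lemma~\ref{lem:vinogradov} now gives
$R^{-2v}\lesssim1/J+R^{-n/(d(d+1))}$. The last term is smaller than the
left side by a fixed power of $R$, so $J\lesssim R^{2v}$. A whole fibre
has $m^k\gg R^{kl}$ points. Thus \eqref{eq:jensen} gives
\[
 \int_{\cL_n}g_n^r\le\E_m\int_{\cL_n}g_{n-l}(m^k\alpha)^r\dd\alpha
 \lesssim R^{2v-kl}\int g_{n-l}^r,
\]
and Lemma~\ref{lem:coprime} finishes the proof.
\end{proof}

\subsection{Walks between fibres}
The next argument was suggested by the role of recurrence in Host's
work \cite{Host} on measures invariant under multiplication. No result
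from that subject is used. For a finite set $E\subset\T$ and
$\alpha\in E$ put
\[
 \nu_p(\alpha;E)=\#\{\alpha'\in E:p^k\alpha'=p^k\alpha\}.
\]

\begin{lemma}\label{lem:walk}
Let $n\ge k(2v+1)$. Every nonempty finite set $E\subset\cL_n$ contains
a point $\alpha$ with
\[
 \sum_{p\in\cP}\min\bigl(\nu_p(\alpha;E),R^{1/2}\bigr)\le2R .
\]
\end{lemma}
\begin{proof}
Suppose not. For each $\alpha\in E$ and $p\in\cP$, select
$\min(\nu_p(\alpha;E),\lceil R^{1/2}\rceil)-1$ nonzero elements
$\delta\in p^{-k}\Z/\Z$ with $\alpha+\delta\in E$. At every point this
provides at least $R$ distinct steps, of which at most $R^{1/2}$ belong
to any one prime. Define a random walk on $E$ by choosing uniformly
among them. Whatever the past, the next step uses a given prime with
probability at most $R^{-1/2}$, and equals a given element with
probability at most $R^{-1}$.

Start at a fixed $\alpha\in E$ and take $l=2v+1$ steps. Let $\gamma$ be
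their sum and $m$ the product of the primes used, so that
$\alpha+\gamma\in\cL_n$. Let $\gamma',m'$ come from a second,
independent walk from $\alpha$. Then $[m,m']$ is a modulus and
$[m,m']^k\le R^{2lk}\le X^2$. For a rational $\xi\in\T$, let $W(\xi)$
be the number of primes dividing its denominator.
Lemmas~\ref{lem:gram}, \ref{lem:quadratic} and~\ref{lem:complete} give
\begin{equation}\label{eq:walk}
 R^{-2v}\lesssim\E\,R^{-W(\gamma-\gamma')/2}+R^{-l}.
\end{equation}

Form $\gamma-\gamma'$ by adding the steps of the first walk and then
subtracting those of the second, in order. Call the partial sums
$\xi_0=0,\xi_1,\ldots,\xi_{2l}$. Each $\xi_i$ has at most $2l$ nonzero
components in $\bigoplus_p p^{-k}\Z/\Z$, and a step alters just one
component. It raises $W$ by one unless its prime is already present,
which has conditional probability $O(R^{-1/2})$. It lowers $W$ only by
cancelling a component exactly, which has conditional probability
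$O(R^{-1})$. Consequently
\[
 \E\,R^{-W(\xi_{i+1})/2}
 \ll\bigl(R^{-1/2}+R^{-1/2}+R^{-1}R^{1/2}\bigr)\E\,R^{-W(\xi_i)/2}.
\]
After $2l$ steps the expectation is $O(R^{-l})$. Then \eqref{eq:walk}
reads $R^{-2v}\lesssim R^{-2v-1}$, which is false for large $R$.
\end{proof}

\begin{proposition}\label{prop:free}
If $n\ge k(2v+1)$, then $I_n\lesssim I_{n-1}$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the finite subgroup of $\T$ generated by the $p^{-k}$
with $p\in\cP$, and fix $\beta\in\T$. Delete the points of
$\cL_n\cap(\beta+\Gamma)$ one at a time, always choosing a point
supplied by Lemma~\ref{lem:walk} for the set $E$ that remains. This is
the usual degeneracy ordering of graph theory. Write $\nu_p(\alpha)$
for the value of $\nu_p(\alpha;E)$ just before $\alpha$ is deleted.

Since $1\le\nu_p(\alpha)\le R^k$, we have
$\nu_p(\alpha)^{1/(2k)}\le\min(\nu_p(\alpha),R^{1/2})$. The mean of
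this quantity over $p\in\cP$ is therefore $O(\log R)$. By
\eqref{eq:jensen} and H\"older's inequality with $r=2k+1$,
\[
 g_n(\alpha)^r
 \le\bigl(\E_p\,\nu_p(\alpha)^{1/(2k)}\bigr)^{2k}\,
      \E_p\frac{g_{n-1}(p^k\alpha)^r}{\nu_p(\alpha)}
 \lesssim\E_p\frac{g_{n-1}(p^k\alpha)^r}{\nu_p(\alpha)} .
\]
On one fibre of $\alpha\mapsto p^k\alpha$, the numbers $\nu_p(\alpha)$
are distinct integers in $[1,p^k]$. Their reciprocals have sum
$O(\log R)$. Hence
\[
 \sum_{\alpha\in\cL_n\cap(\beta+\Gamma)}g_n(\alpha)^r
 \lesssim\E_p\,p^{-k}\sum_{\alpha\in\beta+\Gamma}g_{n-1}(p^k\alpha)^r .
\]
This inequality no longer involves the ordering. Integrating in $\beta$
and dividing by $|\Gamma|$ gives
$\int_{\cL_n}g_n^r\lesssim R^{-k}\int g_{n-1}^r$. Now apply
Lemma~\ref{lem:coprime}.
\end{proof}

\section{The number of summands}\label{sec:price}
For real $h>0$ define $\Delta=\Delta(h)>0$ by
$\Delta\exp(\Delta/k)=k\exp(1-h/k)$. Wooley \cite[Theorem 2.1]{W93}
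proved the following for $k\ge4$ and even $h\ge4$. For each $\delta>0$
there is $\eta=\eta(k,h,\delta)>0$ such that
\begin{equation}\label{eq:wooley}
 \int\biggl|\sum_{\substack{1\le x\le X\\p\mid x\Rightarrow p\le R}}
     \e(\alpha x^k)\biggr|^h\dd\alpha
 \ll X^{h-k+\Delta(h)+\delta}\qquad(R\le X^\eta).
\end{equation}
Put $\Lambda(u)=k(2+\log(u-1))+2/k$, so that $\lambda_k=\Lambda(2k)$.

\begin{lemma}\label{lem:seed}
There is $v_0\ge k$, depending on $k$ but not on $N$, such that
\[
 I_n\lesssim R^{(\Lambda(u)-r)v}
 \qquad(u\in\{2k,40\},\ v\ge v_0,\ n\le uv+k).
\]
\end{lemma}
\begin{proof}
Differentiation gives $\Delta'=-\Delta/(k+\Delta)$ and
$\Delta''=k\Delta/(k+\Delta)^3$. At the point
$h_0=k(1+\log(u-1)-1/(u-1))>3k$ we have $\Delta=k/(u-1)$. Thus the
function $h+u\Delta(h)$ has value $k(2+\log(u-1))$ and derivative zero
at $h_0$, and has second derivative at most $1/k$ for $h\ge h_0$. The
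even integer $h\in[h_0,h_0+2)$ therefore satisfies
$h+u(\Delta(h)+\delta)<\Lambda(u)$ for some $\delta=\delta(k)>0$.

If $n\ge1/\eta$, orthogonality, \eqref{eq:mass} and \eqref{eq:wooley}
give $R^{kn}\int|F_n|^h\lesssim R^{n(\Delta+\delta)}$. If $n<1/\eta$,
the left side is at most $R^{k/\eta}$. Since
$g_n^r\le R^{(h-r)v}|F_n|^h$, for $n\le uv+k$ we obtain
\[
 I_n\lesssim R^{(h+u(\Delta+\delta)-r)v+k(\Delta+\delta)+k/\eta}.
\]
The strict inequality above absorbs the last two terms of the exponent
when $v$ is large in terms of $k$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $\lambda=\lambda_k$, or let $k\ge64$ and $\lambda=6.82k+2$. For
every integer $v$ with $v_0\le v\le N$,
\[
 \meas\{\alpha\in\T:|F_N(\alpha)|\ge2R^{-v}\}\lesssim R^{\lambda v}P^{-k}.
\]
\end{proposition}
\begin{proof}
The measure is at most $R^{rv}P^{-k}I_N$. By
Proposition~\ref{prop:free}, used at most $N$ times, it suffices to
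prove $I_n\lesssim R^{(\lambda-r)v}$ for $n\le2kv+k$. When
$\lambda=\lambda_k$ this is Lemma~\ref{lem:seed} with $u=2k$.

Now let $k\ge64$ and $D=\lfloor\sqrt k/2\rfloor$, so that
$4\le D\le k/16$. For $x>40$ let $d=d(x)\ge4$ be the largest integer
with $d\le D$ and $2d(d+1)<x$, and set
\[
 \kappa(x)=\frac{d-1/d}{1.1k},\qquad
 \psi(x)=\Lambda(40)+2+\int_{40}^x\frac{2\dd t}{t\kappa(t)} .
\]
For $x\le40$ set $\psi(x)=\Lambda(40)$. Both functions are
nondecreasing. We show by induction on $n$ that
\begin{equation}\label{eq:induction}
 I_n\lesssim R^{(\psi(n/v)-r)v}.
\end{equation}
Write $x=n/v$. Lemma~\ref{lem:seed} covers $x\le40$. For $x>40$ take
$d=d(x)$ and $l=\lceil n\kappa(x)\rceil$. Since $n>40k$ we have
$n\kappa(x)>100$, and so $l\le1.01n\kappa(x)$. As $k+d\le17k/16$,
Proposition~\ref{prop:paid} applies. It remains to see that
$\psi(x)\ge\psi(x')+2$, where $x'=(n-l)/v\le x(1-\kappa(x))$. This is
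clear if $x'\le40$. Otherwise the integral over $[x',x]$ is at least
$2(x-x')/(x\kappa(x))\ge2$. This proves \eqref{eq:induction}.

We need it for $x\le2k+1\le8(D+1)^2\le10D(D+1)$. In this range the
integral in $\psi(x)$ is at most $1.1k$ times
\[
 \sum_{d=4}^{D-1}\frac{2d}{d^2-1}\log\frac{d+2}d+\frac{2D\log5}{D^2-1}
 \le\sum_{d=4}^\infty\frac4{(d-1)(d+2)}=\frac{47}{45}.
\]
Here we used $\log(1+2/d)\le1/d+1/(d+2)$ for $d<D$, and bounded the last
term on the left by $4/D=\sum_{d\ge D}4/(d(d+1))$. Finally
$2+\log39+1.1\cdot47/45<6.813$, so
$\psi(x)\le6.813k+2+2/k\le6.82k+2$.
\end{proof}

\section{Representation of large integers}\label{sec:represent}
Take either value of $\lambda$ from Proposition~\ref{prop:large}, and
let $s=\lfloor\lambda\rfloor+1$. Then $s>4.7k>4k+3$. Choose an integer
$v_1\ge v_0$ with $(s-\lambda)v_1\ge s+1$, and put $N=2^{k+2}v_1$ and
$F=F_N$. With $Q=R^{1/10}$, let $\M$ be the union of the disjoint arcs
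$|\alpha-a/q|\le QP^{-k}$ for $q\le Q$ and $(a,q)=1$.

Proposition~\ref{prop:large} will handle the values of $|F|$ below
$R^{-v_1}$. For the larger values we use a classical fact. If $X$ is
large, $1\le T\le X^{2^{-k}}$ and $|f(\alpha;X)|\ge1/T$, then
\begin{equation}\label{eq:inverse}
 \|q\alpha\|\ll T^kX^{-k}\quad\text{for some positive integer }q\ll T^k .
\end{equation}
Indeed, choose coprime $a,q$ with $q\le X^{k-1}$ and
$|q\alpha-a|\le X^{1-k}$. If $q>X$, Weyl's inequality
\cite[Lemma 2.4]{V} gives $f(\alpha;X)\ll X^{\eps-2^{1-k}}$, which is too
small. So $q\le X$, and \eqref{eq:approx} and \eqref{eq:decay} give
$1/T\ll(q+X^k|q\alpha-a|)^{-1/k}$.

The first part of the next lemma is the standard duality argument of
restriction theory, as in \cite{Bourgain}.

\begin{lemma}\label{lem:crude}
For $1\le V\le R^{v_1}$ the set $E=\{\alpha:|F(\alpha)|\ge1/V\}$ has
measure $\lesssim V^{4k+2}P^{-k}$. If $V=R^{1/(50k)}$, then
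$E\subset\M$.
\end{lemma}
\begin{proof}
Write $\mu=\meas E$ and $c=\overline F/|F|$ on $E$. By \eqref{eq:mass}
and Cauchy's inequality,
\[
 \frac{\mu^2}{V^2}\le\Bigl(\int_EcF\Bigr)^2
 \lesssim\frac1P\sum_{1\le x\le P}
     \Bigl|\int_Ec(\alpha)\e(\alpha x^k)\dd\alpha\Bigr|^2
 \le\int_E\int_E|f(\alpha-\alpha';P)|\dd\alpha\dd\alpha'.
\]
Let $T=V^2R^\eps$ with $0<\eps<1$. For large $R$ the double integral is
then at least $2\mu^2/T$. By \eqref{eq:inverse} the set where
$|f(\cdot\,;P)|\ge1/T$ has measure $O(T^{2k}P^{-k})$, so the double
integral is at most $\mu^2/T+O(\mu T^{2k}P^{-k})$. Hence
$\mu\ll T^{2k+1}P^{-k}$, as claimed.

Now take $V=R^{1/(50k)}$, $T=R^{1/(24k)}$ and $\alpha\in E$. Apply
Cauchy's inequality and \eqref{eq:mass} to the root $x_{N-1}$ in
$F(\alpha)=\E_pF_{N-1}(p^k\alpha)$. This gives
\[
 V^{-2}\lesssim\E_{p,p'}\bigl|f\bigl(\alpha(p^k-p'^k);P/R\bigr)\bigr|,
\]
so the mean is at least $2/T$. For some $p'$, at least $|\cP|/T$ primes
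$p$ therefore give a term of size at least $1/T$. Put $w_p=p^k-p'^k$.
By \eqref{eq:inverse} and the pigeonhole principle there are
$q_1\ll T^k$, a set $\cQ\subset\cP\setminus\{p'\}$ with
$|\cQ|\gtrsim RT^{-k-1}$, and integers $b_p$, such that
\[
 |q_1\alpha w_p-b_p|\ll T^kR^kP^{-k}\qquad(p\in\cQ).
\]
The fractions $b_p/w_p$ have denominators at most $R^k$ and differ by
$o(R^{-2k})$. They are thus all equal, say to $b/q_2$ in lowest terms.
It follows that $q_2\mid p^k-p'^k$ for every $p\in\cQ$, and in
particular that $p'\nmid q_2$. Counting $k$th roots modulo $q_2$ gives
$|\cQ|\lesssim1+R/q_2$, whence $q_2\lesssim T^{k+1}$. Also some
$p\in\cQ$ has $|p-p'|\ge|\cQ|/2$, and so $|w_p|\gtrsim R^kT^{-k-1}$.
Therefore
\[
 q_1q_2\lesssim T^{2k+1},\qquad
 |\alpha-b/(q_1q_2)|\lesssim T^{2k+1}P^{-k}.
\]
Since $T^{2k+1}\le R^{0.09}$, we conclude that $\alpha\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
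Given a large integer $M$, let $R$ be the least even integer with
$(R/2)^{kN}\ge M$. Then $M\asymp P^k$. The integral
$\int F(\alpha)^s\e(-M\alpha)\dd\alpha$ is the probability that the
$k$th powers of $s$ independent copies of $x_N$ have sum $M$. We show
that it is positive.

On $\T\setminus\M$ we divide the range of $|F|$ into three parts. The
values $|F|<2R^{-N}$ contribute $O(P^{-s})$. For $v_1\le v\le N$,
Proposition~\ref{prop:large} shows that the values
$2R^{-v}\le|F|<2R^{1-v}$ contribute
$\lesssim R^{s-(s-\lambda)v}P^{-k}\le R^{-1}P^{-k}$. By
Lemma~\ref{lem:crude} the remaining values lie in $O(\log R)$ ranges
$1/V\le|F|<2/V$ with $R^{1/(50k)}\le V\le R^{v_1}$, and each range
contributes $\lesssim V^{4k+2-s}P^{-k}\le V^{-1}P^{-k}$. Thus
$\int_{\T\setminus\M}|F|^s=o(P^{-k})$.

On $\M$, fix $m=p_1\cdots p_{N-1}$ and apply \eqref{eq:approx} to the
sum over $y$. As $q\le Q<R/2$, we have $(m,q)=1$ and
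$S(q,am^k)=S(q,a)$. Writing $L=mR/2\in[2^{-N}P,P]$, we find that
\[
 F(a/q+\beta)=S(q,a)\,\E\,\Phi(\beta L^k)+O(Q^2/R).
\]
The set $\M$ has measure $O(Q^3P^{-k})$, so the error contributes
$O(R^{-1/2}P^{-k})$. By \eqref{eq:decay} the sum over $q$ and the
integral over $\beta$ may be completed with error $o(P^{-k})$. The
major arcs therefore give $\mathfrak S(M)\mathfrak J(M)+o(P^{-k})$,
where
\[
 \mathfrak S(M)=\sum_{q\ge1}\sum_{\substack{a\bmod q\\(a,q)=1}}
       S(q,a)^s\e(-aM/q),\qquad
 \mathfrak J(M)=\E\int_\R\prod_{i=1}^s\Phi(\beta L_i^k)\,\e(-M\beta)\dd\beta,
\]
and the $L_i$ are independent copies of $L$. The singular series
satisfies $\mathfrak S(M)\gg1$ whenever $k\ge3$ and $s\ge4k$
\cite[Theorem 4.6]{V}. Since $M\le L_i^k$ for every $i$, Fourier
inversion and Dirichlet's integral give
\[
 \mathfrak J(M)=\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\,
       \E\,\frac{M^{s/k-1}}{L_1\cdots L_s}\gg P^{-k}.
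\]
Hence $G(k)\le s$, which proves \eqref{eq:small} and \eqref{eq:large}.

It remains to deduce $G(k)<6.87k$. For $k\ge64$ this follows from
\eqref{eq:large}, since $3/64<0.05$. For $8\le k\le63$,
\eqref{eq:small} gives $G(k)/k\le2+\log(2k-1)+1/k+2/k^2$. The right
side increases with $k$ and is less than $6.845$ at $k=63$. For $k\le7$,
\eqref{eq:BW} gives $G(k)<6.3k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bourgain}
J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares},
Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{BDG}
J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture
in Vinogradov's mean value theorem for degrees higher than three},
Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{BW}
J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger
powers}, J. Reine Angew. Math. \textbf{805} (2023), 115--142.

\bibitem{CD}
S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem},
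arXiv:2611.29821 (2026).

\bibitem{D1}
M. Davidson, \emph{Linear bounds and restricted moments in Waring's
problem}, arXiv:2611.38306 (2026).

\bibitem{D2}
M. Davidson, \emph{Efficient differencing and linear bounds in the
Waring--Siegel problem}, arXiv:2611.38310 (2026).

\bibitem{HB}
D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential
sums via Vinogradov's mean value}, Proc. Steklov Inst. Math.
\textbf{296} (2017), 88--103.

\bibitem{Host}
B. Host, \emph{Nombres normaux, entropie, translations},
Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{Mont}
H. L. Montgomery, \emph{Topics in multiplicative number theory},
Lecture Notes in Math. 227, Springer, 1971.

\bibitem{V}
R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{W93}
T. D. Wooley, \emph{The application of a new mean value theorem to the
fractional parts of polynomials}, Acta Arith. \textbf{65} (1993),
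163--179.

\bibitem{W19}
T. D. Wooley, \emph{Nested efficient congruencing and relatives of
Vinogradov's mean value theorem}, Proc. London Math. Soc. (3)
\textbf{118} (2019), 942--1016.
\end{thebibliography}
\end{document}
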